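\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}
\def\U{{\mathcal U}}
\def\eps{\varepsilon}

\begin{document}

\title{Continuous first integrals of staircase billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The billiard flow in a rational polygon is minimal in all but countably many directions. We show that this fails completely for staircase polygons with infinitely many sides. We construct an infinite step billiard of finite area, and a bounded staircase of finite perimeter, whose billiard flows have a second continuous first integral besides the direction. The integral is nonconstant on every invariant surface with an oblique direction. As a consequence, these tables have no topologically transitive direction and no ergodic direction.
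\end{abstract}

\section{Introduction}

A {\it staircase} is a plane region
$$
P=\bigcup_{n\geq 0}[x_n,x_{n+1}]\times[0,p_n],
$$
where $0=x_0<x_1<\cdots$ and the heights $p_n$ decrease strictly to zero. When $x_n=n$ for all $n$, it is an {\it infinite step billiard} in the sense of Degli Esposti, Del Magno and Lenci \cite{DDL1}. The phase space of the billiard is $P\times S^1$, with incoming and outgoing vectors identified at the boundary. The absolute value $\alpha$ of the slope is conserved, and its level sets are the {\it invariant surfaces} $S_\alpha$. A {\it first integral} is a function on the phase space which is constant along every orbit segment that avoids the vertices.

For a rational polygon with finitely many sides, the flow on the invariant surfaces is well understood (see \cite{MT}):
\begin{itemize}
\item it is minimal in all but countably many directions (Fox and Kershner \cite{FK}, Zemlyakov and Katok \cite{ZK}),
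\item every continuous first integral is therefore constant on each invariant surface, and
\item it is uniquely ergodic in almost every direction (Kerckhoff, Masur and Smillie \cite{KMS}).
\end{itemize}

The study of these properties for polygons with infinitely many sides began in \cite{DDL1,Tr}; see Gutkin's survey of open problems \cite[Section 5.5]{Gutkin}. For periodic tables of infinite area ergodicity can fail in almost every direction, by Fr\k{a}czek and Ulcigrai \cite{FU}. For tables of finite area the published results that we know point the other way. Troubetzkoy \cite{Tr} proved that a Baire generic table in a class of bounded rational infinite polygons is ergodic in almost every direction. Degli Esposti, Del Magno and Lenci proved the same for step billiards of unit area \cite[Theorem 3]{DDL2}. They also showed that if $\sup p_{n+1}/p_n<(\sqrt6-1)/5$, then in almost every direction all continuous invariant functions are constant \cite[Proposition 2]{DDL2}. They expected the underlying theorem to hold for a much wider class of tables. Trevi\~no \cite{Trevino} gave a sufficient condition for ergodicity on flat surfaces of finite area.

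These works leave open whether every staircase of finite area is topologically transitive in almost every direction, or even in a single direction. Our first result shows that it is not (see Theorem \ref{thm:integral}).

\begin{theorem}\label{thm:step}
There is an infinite step billiard with $p_n=O(n^{-\beta})$ for some $\beta>1$, hence of finite area, which has a continuous first integral that is nonconstant on $S_\alpha$ for every $0<\alpha<\infty$.
\end{theorem}

The integral is continuous jointly in the position and the direction. The table does not need to be unbounded.

\begin{theorem}\label{thm:bounded}
There is a bounded staircase of finite perimeter which has a continuous first integral that is nonconstant on $S_\alpha$ for every $0<\alpha<\infty$.
\end{theorem}

The second table is a right-angled Jordan polygon whose vertices accumulate at a single point. In both tables the conclusions of \cite{ZK} and \cite{KMS} fail without any exceptional direction.

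\begin{corollary}\label{cor:main}
For the tables in Theorems \ref{thm:step} and \ref{thm:bounded}, every invariant surface contains infinitely many disjoint nonempty open invariant sets. In particular, no invariant surface has a dense orbit, and the flow is ergodic on none of them.
\end{corollary}

The tables are chosen at random, and the exponent $\beta$ that we obtain is very close to $1$. We do not determine the possible values of $\beta$.

We describe the method. The double of a truncated staircase is a disk, so a band of trajectories which enters and leaves through the last opening separates it. We keep such bands alive as the truncation moves to the right. Each of the two ends of a trajectory has to avoid the new steps. If the height drops by a factor $\theta$, a proportion of about $\theta^2$ of the trajectories succeeds. This is exactly the borderline rate, and it only produces tables of infinite area. The gain comes from trajectories that are turned back by two steps, run through their band three times, and still separate the disk. They improve $\theta^2$ by a fixed factor, which makes the area finite. The failure probabilities are small enough to treat all slopes at once, and the surviving bands become the level sets of the integral.

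The double of a polygon is a classical tool (see \cite{FK,MT}). Reversal of trajectories by small obstacles in a tube was used by Bachurin, Khanin, Marklof and Plakhov \cite{BKMP} to build retroreflectors. The only nonelementary result that we quote is Freedman's inequality, which enters through a counting lemma proved in the Appendix.

\section{The double of a staircase}

Let $P$ be a staircase and put $h_n=x_{n+1}-x_n$. Glue a front and a back copy of $P$ along their boundaries, and denote the resulting flat surface by $D$. We assume that its area is at most $A<\infty$.

The $n$-th box of $P$ doubles to the cylinder $[x_n,x_{n+1}]\times\R/2p_n\Z$, where $0<y<p_n$ is the front and $-p_n<y<0$ is the back. At the right end of this cylinder, $y$ is identified with $-y$ when $p_{n+1}\leq|y|\leq p_n$, and the remaining points are glued to the next cylinder. At $x=0$, every $y$ is identified with $-y$. The changes of coordinates are translations and half-turns. Hence, for $0<\alpha<\infty$, the lines of slope $\alpha$ form a foliation of $D$ away from the vertices.

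Send a phase point $(z,v)\in S_\alpha$ to the front copy of $z$ if $v_1v_2>0$, and to the back copy if $v_1v_2<0$. This map $S_\alpha\to D$ is continuous and onto, and it takes billiard orbits to leaves of slope $\alpha$.

For $n\geq1$, the set $D_n=D\cap\{x\leq x_n\}$ is a closed disk. Its boundary is the circle $C_n=\{x_n\}\times\R/2p_n\Z$. The {\it shadow} of step $n$ is the closed arc of $C_n$ with center
$$
y_n=p_n-\alpha h_n \pmod{2p_n}
$$
and radius $p_n-p_{n+1}$. The gluings give the following two rules for leaves that leave $C_n$ to the right.
\begin{itemize}
\item A leaf starting at $y_n+t$, where $0<|t|<p_n-p_{n+1}$, returns to $C_n$ at $y_n-t$.
\item The leaves starting in an arc disjoint from the shadow reach $C_{n+1}$, and they carry the arc there by a translation.
\end{itemize}

\begin{definition}
Let $I,J\subset C_n$ be disjoint open arcs. Suppose that the leaves of slope $\alpha$ entering $D_n$ at $I$ meet no vertex until their first return to $C_n$, and that the return points fill $J$. The union $U$ of these leaf arcs is a {\it strip} of level $n$ and slope $\alpha$. The arcs $I,J$ are its {\it ends}, and their common length is its {\it width}.
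\end{definition}

We call these leaf arcs the leaves of $U$. Two strips of the same level and slope are either disjoint or have a leaf in common.

\begin{lemma}\label{lem:wide}
For every $\alpha$ and $n\geq1$, there is a strip of level $n$ and slope $\alpha$ whose width is at least $p_n/(3n)$.
\end{lemma}

\begin{proof}
The disk $D_n$ contains $n+2$ vertices of angle $\pi$ and $n$ vertices of angle $3\pi$. Thus at most $4n+2$ points of $C_n$ have a leaf which meets a vertex before returning to $C_n$. Choose an open arc $I$ of length $2p_n/(4n+2)$ without such points. Its leaves move together as a vertical segment. They sweep out $D_n$ injectively as long as they do not return, so they return because the area is finite.

The horizontal direction is reversed an odd number of times, so the return map is the restriction to $I$ of a reflection of $C_n$. It has no fixed point, since a leaf arc has two distinct endpoints. If $I$ met its image, it would contain two points exchanged by the reflection, and hence a fixed point. Therefore $I$ is an end of a strip.
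\end{proof}

\begin{lemma}\label{lem:tilt}
Let $U$ be a strip of slope $\alpha$ and width $u$. If $0<t<u$ and $|\alpha'-\alpha|\leq tu/A$, then $U$ contains a strip of slope $\alpha'$ and width $u-t$ whose leaves join the two ends of $U$.
\end{lemma}

\begin{proof}
The strip develops onto a parallelogram with vertical ends. Its area is at most $A$, so its horizontal length is at most $A/u$. Over this length a line of slope $\alpha'$ moves vertically by at most $t$ relative to a line of slope $\alpha$.
\end{proof}

Let $o\in D$ be the vertex $(0,0)$. Each leaf of a strip $U$ of level $n$ cuts $D_n$ into two parts. A point is {\it beyond} the leaf if it lies in the open part that does not contain $o$. A point of $D_n\setminus U$ is {\it beyond} $U$ if it is beyond one, and therefore every, leaf of $U$.

\begin{definition}
A strip $U'$ of level $n'\geq n$ is a {\it descendant} of a strip $U$ of level $n$ if $U'\cap D_n\subset U$, and a point of $D_n\setminus U$ is beyond $U'$ exactly when it is beyond $U$.
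\end{definition}

This relation is transitive. A narrower strip inside $U$ whose leaves join the ends of $U$, as in Lemma \ref{lem:tilt}, is a descendant of $U$.

\begin{lemma}\label{lem:odd}
If every leaf of $U'$ meets $D_n$ in the union of an odd number of leaves of $U$, then $U'$ is a descendant of $U$.
\end{lemma}

\begin{proof}
Fix a leaf of $U'$, and join $o$ to $z\in D_n\setminus U$ by a path in $D_n$ transverse to it. The path crosses a leaf of $U$ an odd number of times exactly when $z$ is beyond $U$. The total number of crossings with an odd number of such leaves has the same parity.
\end{proof}

\section{The multiplication of strips in random staircases}

\subsection{Two random tables}
Put $\kappa=e^{-36}/600$, define $\lambda>1$ by $\lambda^3=1+\kappa/12$, and fix an integer $r$ with $\lambda^r\geq4$. Let $L\geq100$ be an integer, to be fixed in the proof of Theorem \ref{thm:stage}, and put
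$$
\theta=\frac1{\lambda L},\qquad k_j=2^jr\quad(j\geq1).
$$
Let $N_0=1$. Let $N_k=k^2LN_{k-1}$ if $k$ is one of the $k_j$, and $N_k=LN_{k-1}$ otherwise. Then $N_k=L^ke^{O(\log^2k)}$. Put $n_0=0$ and $n_{k+1}=n_k+N_k$, so that $n_{k+1}\leq2N_k$.

{\it Stage $k$} consists of the steps $n_k\leq n<n_{k+1}$. For these $n$ define
$$
\eps_k=\frac{(1-\theta)\theta^k}{N_k},\qquad \bar p_n=\theta^k-(n-n_k)\eps_k .
$$
Thus $\bar p_n$ decreases from $\theta^k$ to $\theta^{k+1}$ by equal steps during stage $k$. We have
\begin{equation}\label{eq:scales}
\eps_{k+1}\leq\lambda\theta^2\eps_k,\qquad \theta^kN_k=\lambda^{-k}e^{O(\log^2k)}.
\end{equation}

We consider two random staircases. In both of them the boxes are independent, and the $n$-th box of stage $k$ is chosen as follows.
\begin{itemize}
\item[(A)] $h_n=1$, and $p_n$ is uniform in $[\bar p_n,\bar p_n+\theta\eps_k]$.
\item[(B)] $p_n=\bar p_n$, and $h_n$ is uniform in $[H_k,2H_k]$, where $H_k=1/((k+1)^2N_k)$.
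\end{itemize}
Table (A) is a step billiard. In stage $k$ we have $p_n\leq2(\lambda L)^{-k}$ and $n\leq2N_k$, so $p_n=O(n^{-\beta})$ for every $\beta<1+\log\lambda/\log L$. Table (B) has $\sum h_n\leq2\sum(k+1)^{-2}$, so it is bounded and has finite perimeter. In both cases the area of $D$ has a deterministic bound $A$, and the shadows of stage $k$ have radii between $(1-\theta)\eps_k$ and $(1+\theta)\eps_k$.

From now on we treat both tables together. Let $\G_n$ be the $\sigma$-field generated by $(h_m,p_m)$ for $m<n$. The disk $D_n$ is determined by $\G_{n+1}$. The pair $(p_n,y_n)$ is independent of $\G_n$.

\begin{lemma}\label{lem:uniform}
Let $k$ be large, let $n$ be in stage $k$, and let $\alpha\geq1/(2k)$. If $E\subset[-2\bar p_n,2\bar p_n]$ is an interval of length at most $\bar p_n$, then the probability that $y_n$ is congruent to a point of $E$ modulo $2p_n$ lies between
$$
(1-\theta)\frac{|E|}{2\bar p_n}\quad\text{and}\quad(1+\theta)\frac{|E|}{2\bar p_n}.
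$$
\end{lemma}

\begin{proof}
In table (B), $p_n-\alpha h_n$ is uniform on an interval of length $\alpha H_k$. By (\ref{eq:scales}), $\alpha H_k/\bar p_n\to\infty$ uniformly, and the claim follows.

In table (A), write $\bar p=\bar p_n$ and $\eta=\theta\eps_k$. The event is that $mp_n-\alpha\in E$ for an odd integer $m$, and there is at most one such $m$. Its probability is
$$
\frac1\eta\int_E\ \sum_m\frac1m\,dy,
$$
where the sum is over the odd $m$ between $(y+\alpha)/(\bar p+\eta)$ and $(y+\alpha)/\bar p$. As $k\to\infty$ we have $\eta/\bar p\to0$ and $\bar p/\alpha\to0$. By (\ref{eq:scales}) we also have $\alpha\eta/\bar p^2\to\infty$. Thus the sum has $(1+o(1))\alpha\eta/(2\bar p^2)$ terms, each equal to $(1+o(1))\bar p/\alpha$. The probability is $(1+o(1))|E|/(2\bar p)$, uniformly in $n$, $\alpha$ and $E$.
\end{proof}

\subsection{Crossing one stage}
Put $u_k=6\eps_k$. The next theorem is the main step of the paper.

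\begin{theorem}\label{thm:stage}
If $L$ is large enough, there is $c>0$ such that the following holds for all large $k$ and all $\alpha\geq1/(2k)$. Let $\U$ be a $\G_{n_k+1}$-measurable family of $M\geq k^2$ disjoint strips of level $n_k$, slope $\alpha$ and width $u_k$. Then, with conditional probability at least $1-e^{-cM}$, there are at least $\lambda M$ disjoint strips of level $n_{k+1}$, slope $\alpha$ and width $(1+\theta)u_{k+1}$, each of which is a descendant of a member of $\U$. They can be chosen $\G_{n_{k+1}+1}$-measurably.
\end{theorem}

\begin{proof}
We measure vertical lengths in units of $\eps_k$, so the strips of $\U$ have width $6$. Put $\tau_n=\eps_k/\bar p_n$. Then $\max\tau_n\to0$ as $k\to\infty$. The sum of the $\tau_n$ over the stage is at most $\log(1/\theta)$ and tends to this value, which exceeds $4$.

Say that an arc of $C_n$ is {\it struck} at step $n$ if its distance from $y_n$ is at most $1+\theta$. An arc which is not struck misses the shadow, and we carry it along the leaves to $C_{n+1}$. Its image is an interval in $(-\bar p_{n+1},\bar p_{n+1})$, because $p_n-(1+\theta)\eps_k\leq\bar p_{n+1}$. The position of this interval is determined by its previous position and by $(h_n,p_n)$. Points keep their labels when they are carried in this way.

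At most two members of $\U$ have an end that is struck at step $n_k$, and we discard them. At every later step $n$, the arcs that we follow are $\G_n$-measurable intervals, so Lemma \ref{lem:uniform} applies to them conditionally on $\G_n$. For two arcs of length at most $w\leq6$, the conditional probability that one of them is struck is at most $b(w)\tau_n$, where
\begin{equation}\label{eq:b}
b(w)=(1+\theta)(w+2+2\theta).
\end{equation}
Note that $b(6)\leq9$. Put
$$
v=6(1+\theta)\lambda\theta^2.
$$
Then $v\leq\theta$ and $b(v)\leq2+6\theta$. In each use of Lemma A.1 below, the arcs that we follow are disjoint and have length at least $v$. Hence the number of them struck in one step is bounded in terms of $L$.

Divide the steps after $n_k$ into three consecutive phases, so that the sum of the $\tau_n$ over each of the first two lies in $[1/2,1]$. Its value over the third is then at least $1/2$. For each remaining $U\in\U$, with ends $I$ and $J$, parametrize $I$ by length as $(0,6)$. Let $s^*\in J$ be the other endpoint of the leaf through $s\in I$.

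\vskip .2cm
\noindent{\it The first phase.} We follow $I$ and $J$ until one of them is struck. If at that step the center of the shadow is a point $s_1\in[2,3]\subset I$, we {\it mark} $U$. Otherwise $U$ is lost. The conditional probability of marking at step $n$ is at least $\tau_n/3$.

When $U$ is marked, the $(1+\theta)$-neighborhood of $s_1$ lies in $I$. Thus neither $J$ nor
$$
I_1=(s_1+1.1,\,6)\subset I
$$
is struck. We continue to follow $I_1$ and $J$, and $U$ is lost if one of them is struck later in the phase. Apply Lemma A.1 with $a=1/3$, $b=9$ and $t=1/2$. Except with probability exponentially small in $M$, at least $e^{-18}(M-2)/12$ strips are marked and not lost at the end of the phase.

\vskip .2cm
\noindent{\it The second phase.} For each of these strips we follow $I_1$ and $J$ until one of them is struck. We mark the strip again if at that step the center of the shadow is $s_2^*\in J$, where
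$$
s_1+0.9\leq s_2\leq s_1+1.1.
$$
Otherwise the strip is lost. The conditional probability of marking at step $n$ is at least $\tau_n/11$. After the second marking we follow
$$
I_2=\{s_2+t:\tfrac14<t<\tfrac34\}\subset I_1,\qquad
J_2=\{(2s_1-s_2+t)^*:\tfrac14<t<\tfrac34\}\subset J .
$$
These arcs are not struck at the step of the marking. Indeed, the $(1+\theta)$-neighborhood of $s_2^*$ lies in $J$, and the points of $J_2$ are at distance $2(s_2-s_1)-t>1.05$ from $s_2^*$.

We claim that $I_2$ and $J_2$ are the ends of a strip. Follow the leaf inwards from $s_2+t\in I_2$. It crosses $U$ and travels outwards to the point $(s_2+t)^*$ of the second shadow. Since $t<1-\theta$, it is turned back at $(s_2-t)^*$. It crosses $U$ again and reaches the point $s_2-t$ of the first shadow. Since $0.15<s_2-t-s_1<0.85$, it is turned back at $2s_1-s_2+t$. It crosses $U$ a third time and leaves at $(2s_1-s_2+t)^*\in J_2$. This proves the claim.

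Each leaf of the new strip meets $D_{n_k}$ in exactly three leaves of $U$. By Lemma \ref{lem:odd}, it is a descendant of $U$, and its width is $1/2$. It is lost if one of its ends is struck later in the phase. Apply Lemma A.1 with $a=1/11$, $b=9$ and $t=1/2$. Except with exponentially small probability, at the end of the phase we have at least
$$
\frac{e^{-18}}{44}\cdot\frac{e^{-18}}{12}(M-2)\geq\kappa M
$$
such strips.

\vskip .2cm
\noindent{\it The count.} Cut each of these strips into $\lfloor1/(2v)\rfloor$ strips of width $v$, and follow their ends through the third phase. Separately, cut each of the at least $M-2$ original strips into $\lfloor6/v\rfloor$ strips of width $v$, and follow their ends through all three phases. Keep the strips whose ends are never struck. For large $k$,
$$
\prod_n\big(1-(2+6\theta)\tau_n\big)\geq\theta^{2+7\theta},
$$
where the product is over the stage. Apply Lemma A.1 to both collections, with $a=0$, $b=2+6\theta$ and $t=\theta$. Except with exponentially small probability, we keep at least
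\begin{equation}\label{eq:count}
(1-\theta)\theta^{2+7\theta}\Big((M-2)\Big\lfloor\frac6v\Big\rfloor+\kappa M\Big\lfloor\frac1{2v}\Big\rfloor\Big)
\end{equation}
strips. All of them extend to level $n_{k+1}$, and they are descendants of members of $\U$ by Lemma \ref{lem:odd}. They are disjoint: a leaf from the first collection meets $D_{n_k}$ in three arcs, while a leaf from the second meets it in one.

The quotient of (\ref{eq:count}) by $M$ tends to $(1+\kappa/12)/\lambda=\lambda^2$ as $L$ and $M$ tend to infinity. Fix $L$ so that it is at least $\lambda$ for all large $M$. Finally, $v\eps_k\geq(1+\theta)u_{k+1}$ by (\ref{eq:scales}), so we can narrow the strips to the required width. All choices above are made by explicit rules and are measurable.
\end{proof}

\section{The construction of the first integral}

Fix $L$ as in Theorem \ref{thm:stage}. Theorems \ref{thm:step} and \ref{thm:bounded} are the two cases of the following statement.

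\begin{theorem}\label{thm:integral}
Almost surely, each of the tables {\rm(A)} and {\rm(B)} has a continuous first integral which is nonconstant on $S_\alpha$ for every $0<\alpha<\infty$.
\end{theorem}

We first construct strips for a net of slopes at every scale, and then pass to the limit.

\subsection{Chains of slopes}
Put $\delta_k=\theta u_{k+1}^2/(2A)$. This sequence decreases at least geometrically, and $\log(1/\delta_k)=O(k)$. A {\it chain} from $k_j$ to $k\geq k_j$ is a sequence $\nu=(\alpha_{k_j},\ldots,\alpha_k)$ such that
$$
\alpha_i\in\delta_i\Z,\qquad 1/k_j\leq\alpha_{k_j}\leq k_j,\qquad|\alpha_{i+1}-\alpha_i|\leq2\delta_i .
$$
We only consider large $j$, so that $\alpha_k\geq1/(2k)$. There are at most $k_j/\delta_{k_j}$ choices of the first term, and at most $5\delta_i/\delta_{i+1}$ choices of $\alpha_{i+1}$ given $\alpha_i$. Hence the number of chains ending at $k$, for all $j$ together, is $e^{O(k)}$.

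Suppose that finitely many disjoint strips of the same level all have a point $o'$ beyond them. They all separate $o$ from $o'$ in a disk, so they are linearly ordered: we write $U<V$ if $V$ lies beyond $U$. In this case every point in or beyond $V$ is beyond $U$.

Let $U'$ and $V'$ be disjoint descendants, of a common level, of strips $U<V$ of level $n$. The strip $V'$ separates $o$ from $o'$, so it meets $D_n$. It does so in points of $V$, and these are beyond $U'$. Thus $U'<V'$.

\begin{lemma}\label{lem:chains}
Almost surely, the following holds for all large $j$. Put $G_k=2^{\lfloor(k-k_j)/r\rfloor}$. To each chain $\nu$ from $k_j$ to $k$ one can assign families $\U_1(\nu),\ldots,\U_{G_k}(\nu)$ with these properties.
\begin{enumerate}
\item Each family has at least $k^2$ strips. All the strips are disjoint and have level $n_k$, slope $\alpha_k$ and width $u_k$.
\item There is a point $o'\in D_{n_{k_j}}$, depending only on $j$ and $\alpha_{k_j}$, which is beyond all the strips. The strips of $\U_g(\nu)$ precede those of $\U_{g+1}(\nu)$.
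\item Let $\nu'$ extend $\nu$ by one term. Then each $\U_g(\nu)$ gives rise to $G_{k+1}/G_k$ consecutive families of $\nu'$, which consist of descendants of its members.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=k_j$. Since $n_k\leq2N_{k-1}$ and $N_k=k^2LN_{k-1}$, Lemma \ref{lem:wide} gives a strip of level $n_k$ and slope $\alpha_k$ whose width is at least
$$
\frac{\theta^k}{6N_{k-1}}\geq\frac{L}{36}k^2u_k\geq2k^2u_k.
$$
Let $\U_1$ consist of $k^2$ disjoint substrips of width $u_k$, taken from the side of $o$. Choose $o'$ in the remaining part of the strip. These choices are $\G_{n_k+1}$-measurable.

Suppose that the families of a chain $\nu$ ending at $k$ have been defined. Apply Theorem \ref{thm:stage} to each of them. If one of these applications fails, we stop the construction for $\nu$. Otherwise each family is replaced by a family of descendants which is at least $\lambda$ times as large. Descendants from different families are disjoint, since they have the same slope and each of their leaves meets $D_{n_k}$ inside the parent strip.

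Let $\nu'$ extend $\nu$ by $\alpha_{k+1}$. We have $|\alpha_{k+1}-\alpha_k|\leq\theta u_{k+1}^2/A$. By Lemma \ref{lem:tilt}, each new strip contains a descendant of slope $\alpha_{k+1}$ and width $u_{k+1}$. These form the families of $\nu'$. If $r$ divides $k+1$, we also split each family into its first $(k+1)^2$ strips and the rest.

We check the sizes. Suppose that $r$ divides $k$ and that a family has at least $k^2$ strips at stage $k$. For $i\leq r$ and large $k$, it has at least $\lambda^ik^2\geq(k+i)^2$ strips at stage $k+i$. Just before the next splitting it has at least $4k^2\geq2(k+r)^2$ strips. Thus (1) holds as long as there is no failure. Property (3) holds by construction, and (2) follows because descent preserves the order.

At stage $k$ there are $e^{O(k)}$ families in all. Each fails with conditional probability at most $e^{-ck^2}$. By the Borel--Cantelli lemma, almost surely there is no failure at any stage beyond some $K$. The chains with $k_j\geq K$ are never stopped.
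\end{proof}

\subsection{The limit function}
Fix a table for which Lemma \ref{lem:chains} holds, and fix a large $j$. Let $\nu$ be a chain from $k_j$ to $k$. Denote by $V_g$ the first strip of $\U_g(\nu)$, and by $\gamma_g$ its middle leaf. For $z\in D_{n_k}$ define
$$
f_\nu(z)=\frac1{G_k}\,\#\{g: z\text{ is beyond }\gamma_g\}.
$$
Then $0\leq f_\nu\leq1$, $f_\nu(o)=0$ and $f_\nu(o')=1$.

\begin{lemma}\label{lem:f}
The functions $f_\nu$ have the following properties.
\begin{enumerate}
\item Each point of $D_{n_k}$ has a neighborhood on which $f_\nu$ varies by at most $1/G_k$.
\item If $\nu'$ extends $\nu$ by one term, then $|f_{\nu'}-f_\nu|\leq1/G_k$ on $D_{n_k}$.
\item If $|\alpha-\alpha_k|\leq\delta_k$, then $f_\nu$ varies by at most $2/G_k$ on every leaf segment of slope $\alpha$ contained in $D_{n_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds because the $\gamma_g$ are disjoint compact arcs.

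Suppose that $f_\nu(z)=i/G_k$. Then $z$ is beyond $\gamma_g$ exactly when $g\leq i$. It follows that $z$ is beyond all the strips of $\U_g(\nu)$ for $g\leq i-1$. For $g\geq i+2$, it lies outside all the strips of $\U_g(\nu)$ and is not beyond them. The same statements hold for the descendants of these strips. Hence $(i-1)/G_k\leq f_{\nu'}(z)\leq(i+1)/G_k$, which proves (2).

Suppose in addition that $f_\nu(z')\geq(i+3)/G_k$. Then $z$ and $z'$ lie outside $V_{i+2}$ and on opposite sides of it. By Lemma \ref{lem:tilt} with $t=u_k/2$, the strip $V_{i+2}$ contains a leaf arc of slope $\alpha$ joining its ends. A leaf segment of slope $\alpha$ from $z$ to $z'$ in $D_{n_k}$ would meet this arc, and would therefore be contained in it. This is impossible because $z\notin V_{i+2}$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The functions $(1-|\alpha-a|/\delta_i)_+$, for $a\in\delta_i\Z$, form a partition of unity on $\R$. For a chain $\nu$ from $k_j$ to $k$, put
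$$
w_\nu(\alpha)=\prod_{i=k_j}^k\Big(1-\frac{|\alpha-\alpha_i|}{\delta_i}\Big)_+ .
$$
If $|\alpha-\alpha_k|<\delta_k$ and $|\alpha-a|<\delta_{k+1}$, then $|a-\alpha_k|\leq2\delta_k$. Therefore $w_\nu$ is the sum of the $w_{\nu'}$ over the extensions $\nu'$ of $\nu$ by one term. In particular $\sum_\nu w_\nu\leq1$, where the sum is over the chains from $k_j$ to $k$. Define
$$
\Phi_k(z,\alpha)=\sum_\nu w_\nu(\alpha)f_\nu(z)
$$
on $D_{n_k}\times(0,\infty)$.

By Lemma \ref{lem:f}(2), $|\Phi_{k+1}-\Phi_k|\leq1/G_k$. Since $\sum1/G_k<\infty$, the functions $\Phi_k$ converge uniformly on each $D_n\times(0,\infty)$ to a function
$$
F_j:D\times(0,\infty)\to[0,1].
$$
The weights are continuous, so by Lemma \ref{lem:f}(1) the oscillation of $\Phi_k$ at every point is at most $1/G_k$. Thus $F_j$ is continuous. A compact leaf segment of slope $\alpha$ lies in $D_{n_k}$ for all large $k$. By Lemma \ref{lem:f}(3), $F_j(\cdot,\alpha)$ is constant on it.

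The function $F_j$ vanishes when $\alpha$ is outside a compact subset of $(0,\infty)$, and $F_j(o,\alpha)=0$ for all $\alpha$. Let $2/k_j\leq\alpha\leq k_j-1$. Then some chain $\nu$ with a single term has $w_\nu(\alpha)>0$. All its extensions $\nu'$ satisfy $f_{\nu'}(o')=1$ for the same point $o'$. Hence
$$
F_j(o',\alpha)\geq w_\nu(\alpha)>0 .
$$

Let $F=\sum2^{-j}F_j$, where the sum is over all large $j$. This function is continuous, and $F(\cdot,\alpha)$ is constant on the leaves of slope $\alpha$. For each $0<\alpha<\infty$, it vanishes at $o$ and is positive at some other point. Moreover, $F$ tends to zero uniformly as $\alpha\to0$ or $\alpha\to\infty$.

Pull $F$ back to the phase space by the maps $S_\alpha\to D$ of Section 2, and extend it by zero to the horizontal and vertical directions. The result is a continuous first integral which is nonconstant on every $S_\alpha$ with $0<\alpha<\infty$.
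\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $0<\alpha<\infty$. Since $D$ is connected, the values of the integral on $S_\alpha$ fill an interval of positive length. The preimages of infinitely many disjoint open subintervals are the required open sets, and each of them has positive measure. In the horizontal and vertical directions we use the height and the abscissa, respectively, in place of the integral.
\end{proof}

\section*{Appendix}

We prove the counting lemma used in Section 3. We need Freedman's inequality \cite{Freedman} in the following form. Let $(X_n)$ be a martingale with $X_0=0$ and increments bounded in absolute value by $R$. If the sum of the conditional variances of the increments is at most $V$, then
$$
\mathbb P(X_N\leq-s)\leq\exp\Big(-\frac{s^2}{2(V+Rs)}\Big)\qquad(s>0).
$$

Consider $M$ objects, each of which is {\it fresh}, {\it marked} or {\it lost}. All of them are fresh at time $0$, and their states are adapted to a filtration. A fresh object can become marked or lost, a marked object can become lost, and no other change occurs.

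\vskip .2cm
\noindent{\bf Lemma A.1.} {\it Let $a\geq0$, let $b,C,T_0>0$, and let $0<t<1$. Let $\tau_0,\ldots,\tau_{N-1}$ be positive numbers with $b\tau_n\leq1/2$ whose sum $T$ lies in $[1/2,T_0]$. Suppose that at step $n$, conditionally on the past,
\begin{itemize}
\item each object changes its state with probability at most $b\tau_n$,
\item each fresh object becomes marked with probability at least $a\tau_n$, and
\item at most $C$ objects change their state.
\end{itemize}
Put $\Pi=\prod_n(1-b\tau_n)$, so that $\Pi\geq e^{-2bT}$. Then, with probability at least $1-2e^{-cM}$, at time $N$ there are at least $(1-t)\Pi M$ fresh objects and at least $(1-t)aT\Pi M$ marked objects. The constant $c>0$ depends only on $a,b,C,T_0$ and $t$.}

\begin{proof}
Let $Z_n$ and $W_n$ be the numbers of fresh and marked objects at time $n$, and write $\mathbb E_n$ for the conditional expectation at that time. Then
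$$
\mathbb E_nZ_{n+1}\geq(1-b\tau_n)Z_n,\qquad
\mathbb E_nW_{n+1}\geq(1-b\tau_n)W_n+a\tau_nZ_n .
$$
Put $\Pi_n=\prod_{i<n}(1-b\tau_i)$ and $S_n=\sum_{i\geq n}\tau_i$. It follows that
$$
\frac{Z_n}{\Pi_n}\qquad\text{and}\qquad\frac{W_n+aS_nZ_n}{\Pi_n}
$$
are submartingales. Their initial values are $M$ and $aTM$, and their final values are $Z_N/\Pi$ and $W_N/\Pi$.

Let $K_n$ be the number of changes at step $n$, and put $C'=(1+aT_0)e^{2bT_0}$. For either process, the value at time $n+1$ differs from a quantity known at time $n$ by at most $C'K_n$. We have $K_n\leq C$ and $\mathbb E_nK_n\leq b\tau_nM$. Therefore the martingale part has increments bounded by $2C'C$, and the sum of their conditional variances is at most $C'^2CbT_0M$.

Apply Freedman's inequality with $s=tM$ to the first process. If $a>0$, apply it with $s=taTM\geq taM/2$ to the second. The compensators are nondecreasing, so the two estimates follow. If $a=0$, the second estimate is trivial.
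\end{proof}

\end{document}
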